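\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Syzygies of high symmetric products]{Normal generation and syzygies\\ of high symmetric products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A line bundle $L$ on a smooth curve of genus $g\geq 1$ induces a line bundle on the $n$-th symmetric product. We show that the degree of $L$ needed for the induced bundle to have Green's property $N_p$ grows logarithmically with $n$; the best previous bound was linear. For normal generation, the degree needed is $\frac g2\log_2n+O(\log\log n)$ on every curve, and we find it exactly in genus one. We also prove that the determinant of the rank-$n$ tautological bundle of $L$ is normally generated when $\deg L\geq 2g+n$, which is best possible.
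\end{abstract}

\maketitle
\tableofcontents

Consider a smooth complex projective curve $C$ of genus $g$, a line bundle $L$ of degree $d$ on it, and the symmetric product
\[ X=C^{(n)}, \]
which parametrizes effective divisors of degree $n$. Two line bundles on $X$ are naturally attached to $L$.
\begin{itemize}
\item The \emph{symmetric} bundle $T_L$ is obtained by descending $L^{\boxtimes n}$ from $C^n$. Its space of sections is $\Sym^nH^0(L)$.
\item The \emph{determinant} bundle $N_L$ is $T_L$ twisted down by half the discriminant. Its space of sections is $\bigwedge^nH^0(L)$.
\end{itemize}
For $n=1$ both are just $L$, and Green's theorem \cite{G1} says that $L$ has property $N_p$ once $d\geq 2g+1+p$. Recall that $N_0$ is normal generation, $N_1$ adds that the homogeneous ideal is generated by quadrics, and $N_p$ asks that its resolution be linear for $p$ steps. The problem treated here is how the degree bound must depend on $n$. Thus let $d_p(C,n)$ be the least integer such that $T_L$ has property $N_p$ for all $L$ of degree at least $d_p(C,n)$.

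In genus zero we are dealing with the Veronese embeddings of $\PP^n$, and there is a bound independent of $n$, also due to Green \cite{G2}. Assume from now on that $g\geq1$. The best result to date is that of Niu and Wei \cite{NW}:
\[ d_p(C,n)\leq (n+1)g+p\qquad(n\geq2). \]
It is an equality for the symmetric square of an elliptic curve. Our main purpose is to show that the true growth in $n$ is logarithmic. For $g,p$ fixed and \emph{every} curve of genus $g$ we prove (Corollary \ref{threshold})
\[ \frac g2\log_2n-O(\log\log n)\ \leq\ d_p(C,n)\ \leq\ \frac g{\rho_p}\log_2n+O(\log\log n), \]
with explicit constants $\rho_p>0$. Since $\rho_0=2$, the two sides agree in the case of normal generation. In genus one the answer is exact (Corollary \ref{elliptic}): for $d\geq3$,
\[ T_L\text{ is normally generated}\iff n<\binom{2d-3}{d-1}. \]
So an elliptic curve of degree $10$ has projectively normal symmetric products up to $n=24309$, while the linear bound stops at $n=9$.

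The proof begins by exchanging the roles of $n$ and $d$. A linear functional on $H^0(T_{A\otimes B})$ is a form of degree $n$ on the linear system $|A\otimes B|$. It kills the image of $H^0(T_A)\otimes H^0(T_B)$ exactly when it vanishes on the \emph{variety of products}
\[ R(A,B)=|A|+|B|\subset|A\otimes B|. \]
For nonspecial $A,B$ this variety has codimension $g$. The central result is the \emph{Gap Theorem} \ref{gap}, according to which all its equations have exponentially large degree. To prove it we cut $R(A,B)$ by a $\PP^g$ of divisors with a large fixed part. Each way of sharing the fixed part between $A$ and $B$ gives a point of intersection. When the fixed points collide in $g$ clusters, these intersection points, suitably magnified, tend to a large rectangular grid, and a grid lies on no hypersurface of small degree.

The \emph{Syzygy Theorem} \ref{syzygy} then passes from multiplication maps to all the $N_p$, and to the Koszul property. It uses a form of Castelnuovo--Mumford regularity adapted to the divisors $P+C^{(n-1)}$. Finally, the \emph{Determinant Theorem} \ref{determinant} shows that $N_L$ is normally generated for $d\geq2g+n$. Here the linear dependence on $n$ is necessary, and the bound cannot be lowered for any $C$ and $n$.

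Syzygies of the determinant bundles were first studied by Sheridan, who formulated a shifting conjecture for them \cite{S1} and proved projective normality results for $n=2$ \cite{S2}. Several of our tools come from elsewhere. Reading a plethystic multiplication map as the restriction of polynomials to a variety of products goes back to Hermite and Hadamard; see Brion \cite{Br}. The Gap Theorem is a zero estimate in the spirit of Masser and W\"ustholz \cite{MW}, and the use of collisions in interpolation problems is familiar from Hirschowitz \cite{Hi}. The regularity argument is patterned on those of Mumford \cite{Mu}, Green \cite{G2} and Hering--Schenck--Smith \cite{HSS}.

We should say what is not settled here. For $p\geq1$ we find the order of growth of $d_p(C,n)$, but not the leading constant. When $p$ is large compared with $n$, the bound of \cite{NW} remains better than ours. For the determinant bundles we treat only $p=0$.

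Standard facts are collected in \S0. The Gap Theorem is proved in \S1, together with estimates in the opposite direction. The syzygies of $T_L$ occupy \S2. The determinant bundles are treated in \S3, which depends only on \S0.

\setcounter{section}{-1}
\section{Preliminaries}

\subsection{Tautological line bundles}
Throughout, $C$ is a smooth connected complex projective curve of genus $g\geq1$, with canonical bundle $K$, and $X=C^{(n)}$ with $n\geq1$. Tensor products of line bundles on $C$ are written by juxtaposition. We use the symbols $T_B,N_B$ on whichever symmetric product is under discussion. The facts in this subsection are standard; see \cite{ENP,NW}.

For a line bundle $B$ on $C$, the bundle $T_B$ is the descent of $B^{\boxtimes n}$ with its natural permutation action. It is ample if $\deg B>0$ and globally generated if $B$ is. Let $E_B$ be the rank-$n$ bundle with fibre $H^0(B\otimes\cO_D)$ at $D\in X$, and put $N_B=\det E_B$. Then
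\begin{equation}\label{rules}
T_{AB}=T_A\otimes T_B,\qquad N_{AB}=N_A\otimes T_B,\qquad \omega_X=N_K.
\end{equation}
For $D'$ effective of degree $n-1$, the restriction of $N_B$ to the curve $C+D'\subset X$ is $B(-D')$. The K\"unneth formula gives, for $0\leq i\leq n$,
\begin{equation}\label{kunneth}
\begin{split}
H^i(X,T_B)&=\Sym^{n-i}H^0(B)\otimes\textstyle\bigwedge^iH^1(B),\\
H^i(X,N_B)&=\textstyle\bigwedge^{n-i}H^0(B)\otimes\Sym^iH^1(B).
\end{split}
\end{equation}

A section $s\in H^0(B)$ defines a section $s^{[n]}\in H^0(T_B)$, the descent of $s^{\boxtimes n}$. These sections span $H^0(T_B)$, and $(st)^{[n]}=s^{[n]}t^{[n]}$. For an effective divisor $D$ on $C$, we write $x_D\in H^0(T_{\cO(D)})$ for the section obtained from an equation of $D$. For a point $P$, the zero locus of $x_P$ is $P+C^{(n-1)}$.

\subsection{Kernel bundles}
Let $H$ be a globally generated line bundle on a projective variety. Put $W=H^0(H)$ and
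\[ M_H=\ker(W\otimes\cO\to H). \]
Property $N_p$ means that the Koszul groups $K_{i,q}$ of the section ring $\bigoplus_qH^0(H^q)$ over $\Sym W$ vanish for $0\leq i\leq p$ and $q\geq2$. The group $K_{i,q}$ embeds in $H^1(\bigwedge^{i+1}M_H\otimes H^{q-1})$, and exterior powers are direct summands of tensor powers. Hence $N_p$ holds provided that
\begin{equation}\label{criterion}
H^1(M_H^{\otimes t}\otimes H^k)=0\qquad\text{for }1\leq t\leq p+1,\ k\geq1.
\end{equation}
In \S3 we also need Green's vanishing theorem \cite[Theorem 3.a.1]{G1}: for any line bundle $F$,
\begin{equation}\label{green}
H^0\bigl(\textstyle\bigwedge^kM_H\otimes F\bigr)=0\qquad\text{if }k\geq h^0(F).
\end{equation}

\section{Equations of the variety of products}

\subsection{Set-up}
Let $A,B$ be line bundles on $C$ having nonzero sections. Let $R(A,B)\subset|AB|$ be the image of the addition map
\[ |A|\times|B|\to|AB|. \]
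This map is finite, since a divisor has only finitely many subdivisors.

\begin{lem}\label{duality}
The cokernel of the multiplication map
\[ \mu_{A,B}:H^0(X,T_A)\otimes H^0(X,T_B)\to H^0(X,T_{AB}) \]
is dual to the space of forms of degree $n$ on $|AB|$ vanishing on $R(A,B)$.
\end{lem}
\begin{proof}
Send a functional $\lambda$ on $H^0(T_{AB})=\Sym^nH^0(AB)$ to the function $f\mapsto\lambda(f^{[n]})$. This identifies $H^0(T_{AB})^*$ with the forms of degree $n$ on $H^0(AB)$. The image of $\mu_{A,B}$ is spanned by the $(st)^{[n]}$ with $s\in H^0(A)$, $t\in H^0(B)$.
\end{proof}

The goal of this section is the following.

\begin{thm}[Gap Theorem]\label{gap}
Let $u,v\geq1$ be integers, and suppose
\[ \deg A\geq g(u+2),\qquad \deg B\geq g(v+1). \]
Then every hypersurface containing $R(A,B)$ has degree at least $\binom{u+v}{u}$. Consequently $\mu_{A,B}$ is surjective for all $n<\binom{u+v}{u}$.
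\end{thm}

For the proof we fix a nonzero form $F$ on $|AB|$ vanishing on $R(A,B)$.

\subsection{Reduction to a $g$-dimensional slice}
Set
\[ w=u+v,\qquad a=\deg A-g(u+1),\qquad b=\deg B-g(v+1), \]
so that $a\geq g$ and $b\geq0$. Our parameter space is
\[ \Sigma=(C^w)^g\times C^a\times C^b. \]
A point $\sigma\in\Sigma$ consists of points $x_{ji}\in C$, for $1\leq j\leq g$ and $1\leq i\leq w$, and of two tuples whose sums are divisors $G$ and $H$ of degrees $a$ and $b$. Put
\[ D(\sigma)=\sum_{j,i}x_{ji}+G+H. \]
The bundle $AB(-D(\sigma))$ has degree $2g$. So the spaces $H^0(AB(-D(\sigma)))$ form a vector bundle $\mathcal V$ of rank $g+1$ on $\Sigma$, and
\[ \Lambda_\sigma=D(\sigma)+|AB(-D(\sigma))| \]
is a linear subspace of $|AB|$ of dimension $g$. Every member of $|AB|$ lies in some $\Lambda_\sigma$. Therefore
\[ U=\{\sigma\in\Sigma: F|_{\Lambda_\sigma}\neq0\} \]
is a nonempty Zariski open set. In particular it is dense in the classical topology.

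Next we produce points of $\Lambda_\sigma\cap R(A,B)$. For a nonspecial $\zeta\in\Pic^g(C)$, let $Z(\zeta)$ be the unique member of $|\zeta|$. It depends holomorphically on $\zeta$. Given $\sigma$ and $\zeta$, put
\[ \zeta'=AB(-D(\sigma))\zeta^{-1}\in\Pic^g(C). \]
When $\zeta$ and $\zeta'$ are both nonspecial, define
\[ \psi(\sigma,\zeta)=D(\sigma)+Z(\zeta)+Z(\zeta')\in\Lambda_\sigma. \]
Now let $I=(I_1,\dots,I_g)$ be a sequence of $v$-element subsets of $\{1,\dots,w\}$. Put
\[ \zeta_I(\sigma)=B\Bigl(-H-\sum_j\sum_{i\in I_j}x_{ji}\Bigr). \]
This has degree $g$, and the corresponding $\zeta'$ is
\[ \zeta'_I(\sigma)=A\Bigl(-G-\sum_j\sum_{i\notin I_j}x_{ji}\Bigr). \]
Thus $\psi(\sigma,\zeta_I(\sigma))$, whenever defined, is the sum of a member of $|B|$ and a member of $|A|$. Hence
\begin{equation}\label{zeros}
F\bigl(\psi(\sigma,\zeta_I(\sigma))\bigr)=0.
\end{equation}

\subsection{A local model}
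We choose a point $\sigma_0\in\Sigma$ at which all the $\zeta_I$ coincide. It need not belong to $U$.

Take any effective divisor $H_0$ of degree $b$. Take general points $P_1,\dots,P_g$, so that they are distinct, $P=\sum P_j$ is nonspecial, and
\[ \zeta_0=B(-H_0-vP) \]
is nonspecial. The last condition can be met because $P\mapsto\zeta_0$ maps onto $\Pic^g(C)$, as $v\geq1$. Since $a\geq g$, every line bundle of degree $a$ has a nonzero section. We can therefore choose an effective $G_0$ of degree $a$ making
\[ \zeta_0'=A(-G_0-uP) \]
equal to any prescribed element of $\Pic^g(C)$. We arrange that $\zeta_0'$ is nonspecial and that $Z(\zeta_0')$ is disjoint from $Z(\zeta_0)$. Let $\sigma_0$ be given by $G_0$, $H_0$ and $x_{ji}=P_j$ for all $j,i$.

Trivialize $\mathcal V$ holomorphically near $\sigma_0$. This identifies the nearby $\Lambda_\sigma$ linearly with a fixed $\PP^g$. Choose an affine chart $\C^g\subset\PP^g$ containing $\psi(\sigma_0,\zeta_0)$. In this chart $F|_{\Lambda_\sigma}$ is a polynomial $F_\sigma$ of degree at most $\deg F$, nonzero for $\sigma\in U$. Moreover $\psi$ becomes a holomorphic map from a neighborhood of $(\sigma_0,\zeta_0)$ to $\C^g$.

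\begin{lem}\label{etale}
The partial derivative $\Phi=\partial_\zeta\psi(\sigma_0,\zeta_0)$ is invertible.
\end{lem}
\begin{proof}
Choose disjoint open neighborhoods $\Omega,\Omega'\subset C$ of the supports of $Z(\zeta_0),Z(\zeta_0')$. For $\zeta$ near $\zeta_0$, the divisor $Z(\zeta)$ is the part of $\psi(\sigma_0,\zeta)-D(\sigma_0)$ lying in $\Omega$. So $\psi(\sigma_0,\cdot)$ is injective near $\zeta_0$. An injective holomorphic map between complex manifolds of the same dimension has invertible derivative.
\end{proof}

Let $z_j$ be a local coordinate centered at $P_j$, and let $e_j\in H^1(\cO_C)$ be the image of $\partial/\partial z_j$ under the derivative of the Abel map at $P_j$. Since $P$ is reduced and nonspecial, $e_1,\dots,e_g$ is a basis. By the Lemma, $\Phi e_1,\dots,\Phi e_g$ is a basis of $\C^g$.

\subsection{Collision and conclusion of proof}
For small $\epsilon>0$, consider the point of $\Sigma$ obtained from $\sigma_0$ by moving $x_{ji}$ to the position $z_j=2^i\epsilon$. As $U$ is dense, we may choose $\sigma_\epsilon\in U$ within distance $\epsilon^2$ of this point, in fixed local coordinates.

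For a subset $J\subset\{1,\dots,w\}$ write $\|J\|=\sum_{i\in J}2^i$. In linear coordinates on $\Pic^g(C)$ we have, for each of the finitely many $I$,
\[ \zeta_I(\sigma_\epsilon)=\zeta_0-\epsilon\sum_j\|I_j\|\,e_j+O(\epsilon^2). \]
Put $o_\epsilon=\psi(\sigma_\epsilon,\zeta_0)$. Since $\partial_\zeta\psi(\sigma_\epsilon,\zeta_0)=\Phi+O(\epsilon)$, it follows that
\begin{equation}\label{expansion}
\psi(\sigma_\epsilon,\zeta_I(\sigma_\epsilon))=o_\epsilon-\epsilon\sum_j\|I_j\|\,\Phi e_j+O(\epsilon^2).
\end{equation}
Now magnify, by setting
\[ f_\epsilon(y_1,\dots,y_g)=c_\epsilon\,F_{\sigma_\epsilon}\Bigl(o_\epsilon-\epsilon\sum_jy_j\,\Phi e_j\Bigr). \]
The substitution is an invertible affine one, so $f_\epsilon$ is a nonzero polynomial of degree at most $\deg F$. We choose the constant $c_\epsilon$ so that its coefficient vector has norm $1$. Along some sequence $\epsilon\to0$, the $f_\epsilon$ converge to a nonzero polynomial $f$ of degree at most $\deg F$.

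By \eqref{zeros} and \eqref{expansion}, $f_\epsilon$ has a zero within $O(\epsilon)$ of $(\|I_1\|,\dots,\|I_g\|)$, for every $I$. Hence $f$ vanishes on $S^g$, where
\[ S=\{\|J\|: J\subset\{1,\dots,w\},\ \#J=v\}. \]
Binary expansions being unique, $\#S=\binom{u+v}{u}$. A polynomial of degree less than $\#S$ in each variable which vanishes on $S^g$ is zero, by induction on the number of variables. Therefore $\deg F\geq\binom{u+v}{u}$. The last assertion of Theorem \ref{gap} follows from Lemma \ref{duality}. \qed

\subsection{Bounds in the opposite direction}
For $A=B$ of degree $d$, the Gap Theorem excludes equations up to degree about $4^{d/g}$. This is the right size, up to a power of $d$.

\begin{prop}\label{failure}
Let $L$ have degree $d\geq2g+1$. The map $\mu_{L,L}$ is not surjective in either of the following cases:
\begin{enumerate}
\item $n\geq\frac d2\,4^{d/g}$;
\item $g=1$ and $n\geq\binom{2d-3}{d-1}$.
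\end{enumerate}
\end{prop}
\begin{proof}
(1) Put $r=d-g$, so that $h^0(L)=r+1$ and $h^0(L^2)=2r+g+1$. By \eqref{kunneth},
\[ h^0(T_{L^2})=\frac{(n+1)\cdots(n+2r+g)}{(2r+g)!}>\frac{\bigl((n+1)\cdots(n+r)\bigr)^2\,n^g}{(2r+g)!}. \]
Now $(2r+g)!\leq(r!)^2\,4^r(2d)^g$, so
\[ h^0(T_{L^2})>h^0(T_L)^2\,\frac{n^g}{4^r(2d)^g}. \]
The last fraction is at least $1$ under the hypothesis.

(2) The addition map $\PP^{d-1}\times\PP^{d-1}\to\PP^{2d-1}$ is finite and pulls $\cO(1)$ back to $\cO(1,1)$. It is invariant under exchange of the factors, so it has degree at least $2$ over its image. Thus $R(L,L)$ is a hypersurface of degree at most
\[ \frac12\binom{2d-2}{d-1}=\binom{2d-3}{d-1}. \]
Apply Lemma \ref{duality} to a multiple of its equation.
\end{proof}

\section{Syzygies of the symmetric bundles}

We come to the main result of the paper.

\begin{thm}[Syzygy Theorem]\label{syzygy}
Let $L$ be a line bundle of degree $d$ on $C$. Let $u,v\geq1$ be integers with
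\[ n<\binom{u+v}{u}. \]
\begin{enumerate}
\item If $p\geq0$, $d\geq g(u+2)$ and $d\geq(p+1)g(v+1)+p$, then $T_L$ has property $N_p$ on $C^{(n)}$.
\item If $d\geq g(u+v+3)+1$, then the section ring of $T_L$ is Koszul.
\end{enumerate}
\end{thm}

For instance, put $\ell=\lceil\log_2(n+1)\rceil$. Since $\binom{2\ell}{\ell}\geq2^\ell>n$, we may take $u=v=\ell$, and we get
\[ d_p(C,n)\leq(p+1)\,g\,\bigl(\lceil\log_2(n+1)\rceil+2\bigr)+p. \]

\subsection{Regularity}
The divisors $P+C^{(n-1)}$ will serve as hyperplanes. They are not linearly equivalent to one another, so we require vanishing for all twists of a given degree at once.

\begin{defn}
A vector bundle $\cF$ on $X$ is \emph{$b$-regular} if $H^i(\cF\otimes T_B)=0$ for all $i\geq1$ and all line bundles $B$ on $C$ with $\deg B\geq b-i$.
\end{defn}

A $b$-regular bundle is clearly $b'$-regular for $b'\geq b$.

\begin{lem}\label{trivial}
$\cO_X$ is $2g$-regular.
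\end{lem}
\begin{proof}
If $\deg B\geq2g-i$, then adding $i-1$ points to $B$ makes it nonspecial. So $h^1(B)\leq i-1$, and $H^i(T_B)=0$ by \eqref{kunneth}.
\end{proof}

\begin{lem}\label{generation}
If $\cF$ is $b$-regular and $\deg B\geq b$, then
\[ H^0(\cF\otimes T_B)=\sum_Dx_D\cdot H^0(\cF\otimes T_{B(-D)}), \]
where $D$ runs over the effective divisors of degree $\deg B-b$.
\end{lem}
\begin{proof}
We use induction on $\deg B$, the case $\deg B=b$ being trivial. Let $\deg B>b$, and choose distinct points $Q_0,\dots,Q_n\in C$. No divisor of degree $n$ contains them all, so the sections $x_{Q_k}$ have no common zero and their Koszul complex is exact. Tensor it with $\cF\otimes T_B$. The term in homological degree $i+1$ is then a sum of bundles $\cF\otimes T_{B'}$ with
\[ \deg B'=\deg B-i-1\geq b-i, \]
so its $H^i$ vanishes for $i\geq1$. It follows that
\[ \bigoplus_kH^0(\cF\otimes T_{B(-Q_k)})\to H^0(\cF\otimes T_B) \]
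is surjective. Apply the induction hypothesis to each $B(-Q_k)$.
\end{proof}

Call a pair of nonnegative integers $(a_1,a_2)$ \emph{good} if $\mu_{A,B}$ is surjective whenever $\deg A\geq a_1$ and $\deg B\geq a_2$. This notion is symmetric in $a_1,a_2$.

\begin{lem}\label{multiplication}
Let $\cF$ be $b$-regular and let $(a_1,a_2)$ be good. If $\deg A\geq a_1+b$ and $\deg B\geq a_2$, then
\[ H^0(\cF\otimes T_A)\otimes H^0(T_B)\to H^0(\cF\otimes T_{AB}) \]
is surjective.
\end{lem}
\begin{proof}
By Lemma \ref{generation}, the target is spanned by elements $x_D\cdot\phi$, where $E=AB(-D)$ has degree $b$ and $\phi\in H^0(\cF\otimes T_E)$. We have $\cO(D)=(AE^{-1})B$ and $\deg AE^{-1}\geq a_1$. So we can write
\[ x_D=\sum_k\alpha_k\beta_k,\qquad \alpha_k\in H^0(T_{AE^{-1}}),\quad \beta_k\in H^0(T_B). \]
Then $x_D\cdot\phi=\sum_k(\alpha_k\phi)\beta_k$, with $\alpha_k\phi\in H^0(\cF\otimes T_A)$.
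\end{proof}

\subsection{Proof of the Syzygy Theorem}
Put
\[ a=g(u+2),\qquad c=g(v+1). \]
By the Gap Theorem, $(a,c)$ and $(c,a)$ are good. Note that $c\geq2g$. In both parts of the Theorem $d\geq a\geq3g$, so $L$ and $T_L$ are globally generated.

(1) Write $M=M_{T_L}$ and $W=H^0(T_L)$. We claim that
\begin{equation}\label{claim}
M^{\otimes t}\text{ is $t(c+1)$-regular for all }t\geq1.
\end{equation}
For any vector bundle $\cF$ there is an exact sequence
\begin{equation}\label{sequence}
0\to\cF\otimes M\otimes T_B\to W\otimes\cF\otimes T_B\to\cF\otimes T_{BL}\to0.
\end{equation}

First take $\cF=\cO_X$. If $\deg B\geq c$, then $\mu_{L,B}$ is surjective and $H^1(T_B)=0$, so $H^1(M\otimes T_B)=0$. If $i\geq2$ and $\deg B\geq c+1-i$, then $H^{i-1}(T_{BL})$ and $H^i(T_B)$ vanish by Lemma \ref{trivial}, so $H^i(M\otimes T_B)=0$. This is \eqref{claim} for $t=1$.

For the induction step, we show that $\cF\otimes M$ is $(b+c+1)$-regular whenever $\cF$ is $b$-regular. Let $\deg B\geq b+c$. By Lemma \ref{multiplication} for the pair $(c,a)$, the map
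\[ H^0(\cF\otimes T_B)\otimes W\to H^0(\cF\otimes T_{BL}) \]
is surjective. Also $H^1(\cF\otimes T_B)=0$. So \eqref{sequence} gives $H^1(\cF\otimes M\otimes T_B)=0$. If $i\geq2$ and $\deg B\geq b+c+1-i$, then $H^{i-1}(\cF\otimes T_{BL})$ and $H^i(\cF\otimes T_B)$ vanish by regularity of $\cF$, whence $H^i(\cF\otimes M\otimes T_B)=0$. This proves \eqref{claim}.

By hypothesis $d\geq(p+1)(c+1)-1$. Therefore \eqref{claim} gives
\[ H^1(M^{\otimes t}\otimes T_{L^k})=0\qquad\text{for }1\leq t\leq p+1,\ k\geq1, \]
which is the criterion \eqref{criterion}.

(2) We use iterated kernel bundles, as in \cite{Pa}. Put $b=c+1$, so the hypothesis reads $d\geq a+b$. We construct $b$-regular vector bundles $\cF_h$, starting with $\cF_0=\cO_X$.

Given $\cF_h$, Lemma \ref{multiplication} for the pair $(a,c)$ shows that
\begin{equation}\label{onto}
H^0(\cF_h\otimes T_L)\otimes H^0(T_B)\to H^0(\cF_h\otimes T_{LB})
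\end{equation}
is surjective when $\deg B\geq c$. Taking $B$ very positive, we see that $\cF_h\otimes T_L$ is globally generated. Define $\cF_{h+1}$ by
\[ 0\to\cF_{h+1}\to H^0(\cF_h\otimes T_L)\otimes\cO_X\to\cF_h\otimes T_L\to0. \]
Then $H^1(\cF_{h+1}\otimes T_B)=0$ for $\deg B\geq c=b-1$, by \eqref{onto} and Lemma \ref{trivial}. For $i\geq2$ and $\deg B\geq b-i$, both $H^{i-1}(\cF_h\otimes T_{LB})$ and $H^i(T_B)$ vanish. So $\cF_{h+1}$ is again $b$-regular.

Let $\mathcal A$ be the section ring of $T_L$, and put $\Gamma_h=\bigoplus_{q\geq1}H^0(\cF_h\otimes T_{L^q})$. By \eqref{onto} with $B$ a power of $L$, the $\mathcal A$-module $\Gamma_h$ is generated in degree $1$. Since $H^0(\cF_{h+1})=0$, we get exact sequences
\[ 0\to\Gamma_{h+1}(-1)\to H^0(\cF_h\otimes T_L)\otimes\mathcal A(-1)\to\Gamma_h\to0. \]
They splice to a linear free resolution of the irrelevant ideal $\Gamma_0$. Thus $\mathcal A$ is Koszul. \qed

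\subsection{The threshold}
The best choice of parameters in Theorem \ref{syzygy}(1) is
\begin{equation}\label{best}
u=\Bigl\lfloor\frac dg\Bigr\rfloor-2,\qquad v=\Bigl\lfloor\frac{d-p}{(p+1)g}\Bigr\rfloor-1,
\end{equation}
provided both are positive. Set
\[ \rho_p=\frac{p+2}{p+1}\log_2(p+2)-\log_2(p+1). \]
Thus $\rho_0=2$, $\rho_1=1.377\ldots$ and $\rho_2=1.081\ldots$.

\begin{cor}\label{threshold}
For every curve $C$ of genus $g\geq1$ and every $p\geq0$ we have, as $n\to\infty$,
\[ \frac g2\log_2n-O(\log\log n)\ \leq\ d_p(C,n)\ \leq\ \frac g{\rho_p}\log_2n+O(\log\log n), \]
with implied constants depending only on $g$ and $p$. In particular,
\[ d_0(C,n)=\frac g2\log_2n+O(\log\log n). \]
\end{cor}
\begin{proof}
With the choice \eqref{best}, Stirling's formula gives
\[ \log_2\binom{u+v}{u}=\rho_p\,\frac dg+O(\log d). \]
So there is a constant $\kappa=\kappa(g,p)$ such that, for large $d$, property $N_p$ holds whenever $\rho_pd/g-\kappa\log d>\log_2n$. The left side is eventually increasing in $d$, and the upper bound follows.

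For the lower bound take
\[ d=\Bigl\lfloor\frac g2\log_2\frac{n}{g\log_2n}\Bigr\rfloor. \]
For large $n$ we have $d\geq2g+1$ and $\frac d2\,4^{d/g}\leq n$. By Proposition \ref{failure}, $T_L$ fails $N_0$, hence $N_p$, for every $L$ of degree $d$.
\end{proof}

\begin{cor}\label{elliptic}
Let $g=1$ and $\deg L=d\geq3$. Then $T_L$ is normally generated on $C^{(n)}$ if and only if $n<\binom{2d-3}{d-1}$.
\end{cor}
\begin{proof}
For $p=0$, \eqref{best} gives $u=d-2$ and $v=d-1$. Combine Theorem \ref{syzygy} with Proposition \ref{failure}(2).
\end{proof}

\subsection{Example: curves of genus one and two}
Let $g=1$. For $d=3,4,5,6$, normal generation first fails at
\[ n=3,\ 10,\ 35,\ 126 \]
respectively. For $d=3$ the failure is forced by dimensions: on $C^{(3)}$ we have $\dim\Sym^2H^0(T_L)=55$ and $h^0(T_{L^2})=56$. For $d=4$ it is not: on $C^{(10)}$ these dimensions are $41041$ and $19448$. In each case the cokernel of $\mu_{L,L}$ at the first failure is one-dimensional, dual to the equation of the hypersurface $R(L,L)$.

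Now let $g=2$ and $d=30$. Then $T_L$ is normally generated for $n<\binom{27}{13}=20058300$, and it has property $N_1$ for $n<\binom{19}{6}=27132$. The ranges given by \cite{NW} are $n\leq14$ and $n\leq13$.

\section{The determinant bundles}

\begin{thm}[Determinant Theorem]\label{determinant}
If $\deg L\geq2g+n$, then $N_L$ is normally generated on $C^{(n)}$.
\end{thm}

By \eqref{rules}, $N_L$ is numerically $K_X+mx$, where $x$ is the ample class of $P+C^{(n-1)}$ and $m=\deg L-2g+2$. So the hypothesis is exactly the Fujita--Mukai bound $m\geq\dim X+2$ for this adjoint series.

Throughout the proof, $d=\deg L\geq2g+n$ and $V=H^0(L)$.

\subsection{Products of two determinants}

\begin{prop}\label{two}
If $b=\deg B\geq d$, then the multiplication map
\[ H^0(N_L)\otimes H^0(N_B)\to H^0(N_L\otimes N_B) \]
is surjective.
\end{prop}
\begin{proof}
The evaluation map $V\otimes\cO_X\to E_L$ is surjective, as $L(-D)$ is nonspecial for all $D\in X$. Let $\cK$ be its kernel. There is an exact complex
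\[ \cdots\to\Sym^2\cK\otimes{\textstyle\bigwedge^{n-2}}V\to\cK\otimes{\textstyle\bigwedge^{n-1}}V\to{\textstyle\bigwedge^nV}\otimes\cO_X\to N_L\to0, \]
whose leftmost term is $\Sym^n\cK$. So it suffices to show that
\begin{equation}\label{needed}
H^j(X,\Sym^j\cK\otimes N_B)=0\qquad\text{for }1\leq j\leq n.
\end{equation}

Following the method of Voisin \cite{Vo} and Ein--Lazarsfeld \cite{EL}, we compute this group on a product and then project to the other factor. Let $\mathcal Z\subset C^{(j)}\times X$ be the divisor of pairs $(J,D)$ having a point in common, and consider the line bundle
\[ (T_L\boxtimes N_B)(-\mathcal Z). \]
It restricts to $T_{L(-D)}$ on $C^{(j)}\times\{D\}$ and to $N_{B(-J)}$ on $\{J\}\times X$. Both $L(-D)$ and $B(-J)$ have degree at least $2g$. So by \eqref{kunneth} there are no higher direct images under either projection. The direct image on $X$ is $\Sym^j\cK\otimes N_B$. The direct image on $C^{(j)}$ is $T_L\otimes\bigwedge^n\cK'$, where $\cK'\subset H^0(B)\otimes\cO$ is the subbundle with fibre $H^0(B(-J))$ at $J$. Thus the group in \eqref{needed} is a top cohomology group on $C^{(j)}$. By Serre duality it is dual to
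\begin{equation}\label{dualgroup}
H^0\bigl(C^{(j)},\,N_{KL^{-1}}\otimes\textstyle\bigwedge^n(\cK')^*\bigr).
\end{equation}

Let $J'$ be a general effective divisor of degree $j-1$. The curves $C+J'$ sweep out a dense subset of $C^{(j)}$, so it is enough to show that the bundle in \eqref{dualgroup} has no nonzero section on such a curve. Put $B'=B(-J')$, a globally generated bundle. On $C+J'$ the bundle $\cK'$ is $M_{B'}$, which has determinant $(B')^{-1}$ and rank
\[ r=b-g-(j-1). \]
If $r<n$ there is nothing to prove. Otherwise the restricted bundle is
\[ {\textstyle\bigwedge^{r-n}}M_{B'}\otimes F,\qquad F=KBL^{-1}(-2J'). \]
Since $b\geq d$, we have $h^0(KBL^{-1})\leq g+b-d$. As $J'$ is general and $F\subset KBL^{-1}(-J')$,
\[ h^0(F)\leq\max\{0,\ g+b-d-(j-1)\}\leq r-n. \]
The last inequality uses $d\geq2g+n$. Now \eqref{green} gives the required vanishing.
\end{proof}

\subsection{Theta divisors and conclusion of proof}
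To handle higher powers we split off theta functions, using the following case of a theorem of Pareschi and Popa \cite[Theorem 2.5]{PP}. Let $\Theta$ be an ample line bundle on an abelian variety $Y$. Let $\cF$ be a coherent sheaf with $H^i(\cF\otimes\xi)=0$ for all $i>0$ and all $\xi\in\Pic^0(Y)$. Then
\begin{equation}\label{pp}
H^0(\cF\otimes\Theta)=\sum_{\xi\in\Pic^0(Y)}H^0(\cF\otimes\xi)\cdot H^0(\Theta\otimes\xi^{-1}).
\end{equation}

Fix a line bundle $A$ of degree $n+g-1$, and let
\[ \pi:X\to Y=\Pic^{g-1}(C),\qquad D\mapsto A(-D). \]
Let $\Theta$ be the line bundle of the theta divisor. It is the inverse of the determinant of cohomology, so $\pi^*\Theta=\det E_A=N_A$. Hence
\begin{equation}\label{theta}
N_L=\pi^*\Theta\otimes T_G,\qquad G=LA^{-1},\quad\deg G=d-n-g+1>0.
\end{equation}
For $\xi\in\Pic^0(Y)$ we have $\pi^*\xi=T_\eta$ for some $\eta\in\Pic^0(C)$.

We prove by induction on $m\geq0$ that, for every $B$ of degree at least $d$,
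\begin{equation}\label{induction}
H^0(N_L^{m+1}\otimes N_B)=H^0(N_L)\cdot H^0(N_L^m\otimes N_B).
\end{equation}
The case $m=0$ is Proposition \ref{two}. Let $m\geq1$ and put $\mathcal L=N_L^m\otimes N_{BG}$. By \eqref{rules} and \eqref{theta},
\[ N_L^{m+1}\otimes N_B=\mathcal L\otimes\pi^*\Theta, \]
and $\mathcal L\otimes\omega_X^{-1}=N_L^m\otimes T_{BGK^{-1}}$ is ample. Kodaira vanishing, in its relative and absolute forms, shows that $R^i\pi_*\mathcal L=0$ and $H^i(\mathcal L\otimes\pi^*\xi)=0$ for $i>0$. So \eqref{pp} applies to $\cF=\pi_*\mathcal L$. It says that the left side of \eqref{induction} is spanned by the spaces
\[ H^0(N_L^m\otimes N_{BG\eta})\cdot\pi^*H^0(\Theta\otimes\xi^{-1}). \]
By induction, the first factor equals $H^0(N_L)\cdot H^0(N_L^{m-1}\otimes N_{BG\eta})$. So each of these spaces lies in the right side of \eqref{induction}. This proves \eqref{induction}, and the case $B=L$ is the Theorem. \qed

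\subsection{Example: degree $2g+n-1$}
Let $E$ be a sum of $n+1$ distinct points and take $L=K(E)$, of degree $2g+n-1$. As in \eqref{theta}, $N_L=\pi^*\Theta\otimes T_G$ with $\deg G=g$, so $N_L$ is ample. Its sections define the map to the Grassmannian sending $D$ to the subspace $H^0(L(-D))\subset H^0(L)$. For each point $P$ of $E$, the divisor $D=E-P$ goes to
\[ H^0(K(P))=H^0(K). \]
So the map is not injective. An ample, normally generated line bundle is very ample \cite{Mu}, hence $N_L$ is not normally generated. The bound in Theorem \ref{determinant} is therefore sharp for every $C$ and every $n$.

\end{document}
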